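\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sep}{\operatorname{sep}}
\newcommand{\avg}{\operatorname*{avg}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{The transfer of the $(\beta)$-modulus by a nonlinear quotient map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a separable Banach space $Y$ be a uniform or coarse quotient of a Banach space $X$ with property $(\beta)$ of Rolewicz. We renorm $Y$ so that its $(\beta)$-modulus dominates that of $X$, up to constants and a factor which may tend to zero arbitrarily slowly. In particular, power type $p$ for $X$ gives a norm on $Y$ of every power type $q>p$. This answers a question of Dilworth, Kutzarova and Randrianarivony for separable spaces. The extra factor is necessary for uniform quotients, and we show that it can be omitted for Lipschitz quotients. We also solve the separable case of a renorming problem of Baudier and Gartland on umbel convexity.
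\end{abstract}

\maketitle

\section{Introduction}

We call a Banach space $Y$ a \emph{large-scale subquotient} of a Banach space $X$ if there are a nonempty set $S\subseteq X$, a map $f:S\to Y$, and constants $L\geq1$ and $A\geq0$ such that
\begin{itemize}
\item[(Q1)] $\|f(x)-f(x')\|\leq L\|x-x'\|+A$ for all $x,x'\in S$;
\item[(Q2)] for all $x\in S$ and $y\in Y$ there is $x'\in S$ with $\|f(x')-y\|\leq A$ and $\|x-x'\|\leq L\|f(x)-y\|+A$.
\end{itemize}
When $A=0$, the map $f$ is a Lipschitz quotient map from $S$ onto $Y$, and we call $Y$ a \emph{Lipschitz subquotient} of $X$. Uniform quotients and coarse quotients of $X$ are large-scale subquotients (see \cite{BJLPS} and \cite[Section 4.2]{Z}). So is any space that admits a coarse Lipschitz embedding $g$ into $X$: take $S=g(Y)$ and let $f$ be a right inverse of $g$. The spaces $X$ and $Y$ are always real and infinite-dimensional.

\medskip

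Three moduli will be used. For $0<t\leq1$, put
\begin{align*}
\ov\beta_X(t)&=1-\sup\Big\{\inf_{n}\frac{\|x+x_n\|}{2}:\ x,x_n\in B_X,\ \sep(x_n)\geq t\Big\},\\
\ov\delta_X(t)&=\inf_{\|x\|=1}\ \sup_{X_0}\ \inf_{z\in X_0,\,\|z\|\geq t}\|x+z\|-1,\\
\ov\rho_X(t)&=\sup_{\|x\|=1}\ \inf_{X_0}\ \sup_{z\in X_0,\,\|z\|\leq t}\|x+z\|-1.
\end{align*}
Here $\sep(x_n)=\inf_{m\neq n}\|x_m-x_n\|$, and $X_0$ ranges over the closed subspaces of finite codimension. Property $(\beta)$ of Rolewicz \cite{R} is equivalent to the positivity of $\ov\beta_X$ \cite{Ku}. The space is asymptotically uniformly convex (AUC) if $\ov\delta_X$ is positive, and asymptotically uniformly smooth (AUS) if $\ov\rho_X(t)=o(t)$. Power type $p$ means a lower bound $ct^p$ for $\ov\beta$ and $\ov\delta$, and an upper bound $Ct^p$ for $\ov\rho$.

\medskip

Lima and Randrianarivony \cite{LR} brought property $(\beta)$ into the study of nonlinear quotients through their fork argument. Dilworth, Kutzarova and Randrianarivony \cite{DKR} then proved that a separable uniform quotient of a space with property $(\beta)$ can be renormed to have property $(\beta)$. Separability was removed in \cite{DKLR17}, and Zhang \cite{Z} extended the theorem to all large-scale subquotients. These theorems do not relate the modulus of the new norm to $\ov\beta_X$. Indeed, it is shown in \cite[Section 4]{DKR}, by means of an example of Kalton \cite{Ka}, that a uniform homeomorphism can destroy power type $p$. The same section asks whether it always preserves every power type $q>p$, after renorming.

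The earlier quantitative results give conclusions of other kinds. In \cite{DKLR14}, $\ov\beta_X$ is compared with $\ov\rho_Y$. Baudier and Zhang \cite{BZ} estimate the distortion of countably branching trees. Baudier and Gartland \cite{BG} show that a $(\beta)$-modulus of power type $p$ implies a metric inequality, umbel $p$-convexity, which passes to nonlinear quotients. They ask whether this inequality yields a $(\beta)$-modulus of power type $q$ for every $q>p$ \cite[Problem 2]{BG}. In the local theory the picture is complete: by Mendel and Naor \cite{MN}, the power type of the modulus of convexity passes to Lipschitz subquotients after renorming.

\medskip

In Section \ref{transfer} we show that the modulus itself is transferred. If $Y$ is a separable large-scale subquotient of a space $X$ with property $(\beta)$, and $\omega(t)\to0$ however slowly as $t\to0$, then $Y$ has an equivalent norm with
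\[
\ov\beta(t)\geq c\,\omega(t)\,\ov\beta_X(ct).
\]
For Lipschitz subquotients the factor $\omega$ is not needed. No regularity of $\ov\beta_X$ is assumed. The proof has a nonlinear half, which is a fork argument with endpoints prescribed only up to a weak neighborhood, and a linear half, which occupies Section \ref{linear}.

In Section \ref{quant} we answer the two questions above for separable spaces. We also show that, for separable reflexive spaces with an AUS norm, the $(\beta)$-modulus and the AUC modulus agree up to renorming. For nonseparable $Y$ we obtain only the transfer of power type to the AUC modulus.

\section{Transfer of the modulus}\label{transfer}

We rely on the following known facts.
\begin{itemize}
\item[(F1)] If $X$ has property $(\beta)$ and $Y$ is a coarse quotient of a subset of $X$ under a map that is Lipschitz for large distances, then $Y$ has an equivalent norm with property $(\beta)$ \cite[Section 4.2]{Z}. A map satisfying (Q1) and (Q2) is of this kind.
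\item[(F2)] A space with property $(\beta)$ is reflexive and has an equivalent AUS norm \cite{R,DKLR17}. A space with an AUS norm has an equivalent AUS norm of some power type $a>1$ (\cite{KOS}; see \cite{DKLR17} for nonseparable spaces).
\item[(F3)] $\ov\beta_X(t)\leq\ov\delta_X(2t)$ for $0<t\leq1/2$ \cite[Section 4]{DKR}.
\end{itemize}

Let $\Omega$ be the set of functions $\omega:(0,1]\to[0,1]$ with $\lim_{t\to0}\omega(t)=0$.

\begin{thm}\label{main}
Let $X$ have property $(\beta)$, and let $Y$ be a separable large-scale subquotient of $X$. There is $c\in(0,1)$ such that for every $\omega\in\Omega$ there is a norm $|\cdot|$ on $Y$ with $c\|\cdot\|\leq|\cdot|\leq c^{-1}\|\cdot\|$ and
\[
\ov\beta_{|\cdot|}(t)\geq c\,\omega(t)\,\ov\beta_X(ct)\qquad(0<t\leq1).
\]
If $Y$ is a Lipschitz subquotient of $X$, the same holds with $\omega\equiv1$.
\end{thm}

The two halves of the proof communicate through the next notion.

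\begin{definition}
A nondecreasing function $\phi:[0,1]\to[0,\infty)$ with $\phi(0)=0$ is \emph{admissible} for $Y$ if there is a function $H:B_Y\to[0,1]$ such that
\begin{equation}\label{adm}
H(y)+\phi(t)\leq\liminf_n H(y_n)
\end{equation}
whenever $t\in[0,1]$, $y_n\to y$ weakly in $B_Y$, and $\|y_n-y\|\geq t$ for all $n$.
\end{definition}

The function $H$ need not be convex. The case $t=0$ says that it is weakly sequentially lower semicontinuous. By Fatou's lemma, a countable convex combination of admissible functions is admissible. We set $\ov\beta(0)=\ov\delta(0)=0$.

\begin{prop}\label{nonlin}
Let $X$ have property $(\beta)$, and let $Y$ be a large-scale subquotient of $X$. There is $M\geq1$ such that, for
\[
\phi(t)=\frac1{8M}\,\ov\beta_X\Big(\frac t{8M}\Big),
\]
the function $\phi\one_{[\tau,1]}$ is admissible for $Y$ for every $\tau\in(0,1]$. If $Y$ is a Lipschitz subquotient of $X$, then $\phi$ itself is admissible.
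\end{prop}

\begin{prop}\label{lin}
Let $Y$ be separable and reflexive, with an AUS modulus of power type $a>1$. There is $c\in(0,1)$ with the following properties.
\begin{enumerate}
\item If $\phi$ is admissible, there is a norm with $\|\cdot\|\leq|\cdot|\leq2\|\cdot\|$ and $\ov\beta_{|\cdot|}(t)\geq c\,\phi(ct)$ on $(0,1]$.
\item If $\phi\one_{[\tau,1]}$ is admissible for every $\tau\in(0,1]$, and $\omega\in\Omega$, there is a norm with $\|\cdot\|\leq|\cdot|\leq2\|\cdot\|$ and $\ov\beta_{|\cdot|}(t)\geq c\,\omega(t)\phi(ct)$ on $(0,1]$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
By (F1) and (F2), $Y$ is reflexive and has an equivalent AUS norm of power type. Passing to this norm only multiplies $L$ and $A$ by constants. Now apply Proposition \ref{nonlin} and then Proposition \ref{lin}.
\end{proof}

The rest of this section is devoted to Proposition \ref{nonlin}.

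\subsection{The cost of lifting a vector}
Let $f$ satisfy (Q1) and (Q2). Put $M=L^2$, $B=3L^2A$, and
\[
\cR=\{(Lx,y):\ x\in S,\ y\in Y,\ \|f(x)-y\|\leq A\}\subseteq X\times Y.
\]
The triangle inequality gives:
\begin{itemize}
\item[(R1)] if $(x,y),(x',y')\in\cR$, then $\|y-y'\|\leq\|x-x'\|+B$;
\item[(R2)] if $(x,y)\in\cR$ and $y'\in Y$, there is $x'$ with $(x',y')\in\cR$ and $\|x-x'\|\leq M\|y-y'\|+B$.
\end{itemize}

For $u\in Y$, let $V(u)$ be the infimum of the numbers $R>0$ with the following property: for every $(x,y)\in\cR$ and every weak neighborhood $W$ of $0$ in $Y$, there is $(x',y')\in\cR$ with
\[
\|x'-x\|\leq R\qquad\text{and}\qquad y'\in y+u+W.
\]
The use of an extremal quantity attached to a nonlinear map to renorm its range follows Godefroy, Kalton and Lancien \cite{GKL}.

\begin{lem}\label{cost}
The function $V$ is weakly sequentially lower semicontinuous, and
\[
\|u\|-B\leq V(u)\leq M\|u\|+B\qquad(u\in Y).
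\]
\end{lem}

\begin{proof}
The upper bound is (R2). For the lower bound, let $R>V(u)$, let $y^*$ be a norming functional for $u$, and take $W=\{|y^*|<\eps\}$. Then (R1) gives $\|u\|-\eps\leq\|y'-y\|\leq R+B$.

Suppose that $u_n\to u$ weakly and $V(u_n)<R$ for all $n$. Given a convex $W$, choose $n$ with $u_n-u\in\frac12W$, and apply the definition of $V(u_n)$ with $\frac12W$. This shows that $V(u)\leq R$.
\end{proof}

\subsection{Fork argument}
The tips of the fork below are far apart in norm, but all of them lie in one small weak neighborhood. Any of them can therefore serve as an endpoint in the definition of $V$.

\begin{lem}\label{fork}
Let $u_n\to u$ weakly, with $\|u_n-u\|\geq s$ for all $n$. Suppose that $V(u)<R_1$ and $V(u_n)<R_2$ for all $n$. If $0<t\leq1$ and $tR_2<s-B$, then
\[
V(2u)\leq R_1+R_2-2\min\{R_1,R_2\}\,\ov\beta_X(t).
\]
\end{lem}

\begin{proof}
Fix $(x,y)\in\cR$, a convex weak neighborhood $W$ of $0$, and $\eps>0$ with $tR_2\leq s-B-3\eps$. Let $z_n^*$ be a norming functional for $z_n=u_n-u$. After passing to a subsequence, $z_n\in\frac13W$ for all $n$, and $|z_m^*(z_n)|<\eps$ for $m<n$.

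Choose $(x',y')\in\cR$ with $\|x'-x\|\leq R_1$ and $y'\in y+u+\frac13W$. For each $n$, choose $(x_n,y_n)\in\cR$ with $\|x_n-x'\|\leq R_2$ and
\[
y_n=y'+u_n+w_n,\qquad w_n\in\tfrac13W,\qquad|z_m^*(w_n)|<\eps\quad(m\leq n).
\]
Then $y_n\in y+2u+W$ for every $n$. For $m<n$,
\[
\|y_m-y_n\|\geq z_m^*(z_m-z_n+w_m-w_n)\geq s-3\eps,
\]
so $\|x_m-x_n\|\geq tR_2$ by (R1). With $R=\min\{R_1,R_2\}$, we have
\[
\|x_n-x\|\leq R\,\Big\|\frac{x'-x}{R_1}+\frac{x_n-x'}{R_2}\Big\|+(R_1-R)+(R_2-R).
\]
Hence $\inf_n\|x_n-x\|\leq R_1+R_2-2R\,\ov\beta_X(t)$. Since $(x,y)$ and $W$ were arbitrary, the lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{nonlin}}
Fix $e\in Y$ with $\|e\|=2$. For $k\in\mathbb Z$ and $y\in B_Y$, put
\[
P_k(y)=2^{-k}V\big(2^k(e+y)\big).
\]
By Lemma \ref{cost}, each $P_k$ is weakly sequentially lower semicontinuous, and $\frac12\leq P_k\leq3M+\frac12$ when $2^{-k}B\leq\frac12$.

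Let $y_n\to y$ weakly in $B_Y$, with $\|y_n-y\|\geq t>0$ and $t\leq 1$. We claim that if $2^{-k}B\leq t/2$, then
\begin{equation}\label{step}
2P_{k+1}(y)\leq P_k(y)+\liminf_nP_k(y_n)-\ov\beta_X\Big(\frac t{8M}\Big).
\end{equation}
Choose $\alpha_1,\alpha_2<4M$ with $\alpha_1>P_k(y)$ and $\alpha_2>\liminf_nP_k(y_n)$. Apply Lemma \ref{fork}, along a subsequence, with
\[
u=2^k(e+y),\qquad u_n=2^k(e+y_n),\qquad s=2^kt,\qquad R_i=2^k\alpha_i,
\]
and with $t/(8M)$ in place of $t$. This is allowed because $tR_2/(8M)<2^kt/2\leq s-B$. As $\alpha_1,\alpha_2>\frac12$, we get $2P_{k+1}(y)\leq\alpha_1+\alpha_2-\ov\beta_X(t/(8M))$, which proves \eqref{step}.

If $A=0$, then $B=0$ and \eqref{step} holds for all $k\in\mathbb Z$. The function $P=\sup_kP_k$ is weakly sequentially lower semicontinuous. Taking suprema in \eqref{step} gives
\[
P(y)+\ov\beta_X\Big(\frac t{8M}\Big)\leq\liminf_nP(y_n).
\]
Thus $H=P/(4M)$ shows that $\phi$ is admissible.

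In general we average over scales, a device also used in \cite{GKL,CFL}. Given $\tau$, choose integers $k_0$ and $K\geq1$ with $2^{-k_0}B\leq\tau/2$ and $8M/K\leq\frac12\ov\beta_X(\tau/(8M))$. Let $P=\frac1K\sum_{k=k_0}^{k_0+K-1}P_k$. The average of the left sides of \eqref{step} over these $k$ is at least $2P(y)-8M/K$. So for $t\geq\tau$,
\[
P(y)+\frac12\,\ov\beta_X\Big(\frac t{8M}\Big)\leq\liminf_nP(y_n).
\]
For $t<\tau$ we need only the lower semicontinuity of $P$. Thus $H=P/(4M)$ shows that $\phi\one_{[\tau,1]}$ is admissible. \qed

\section{Construction of the norm}\label{linear}

In this section we prove Proposition \ref{lin}. Throughout, $Y$ is separable and reflexive, so its bounded sets are weakly metrizable, and $\ov\rho_Y(t)\leq Ct^a$. We may assume that $1<a\leq2$, and we put $r=(1+a)/2$.

There is $\Lambda\geq1$ such that, for every $w\in Y$ and every weakly null sequence $(z_n)$,
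\begin{equation}\label{aus}
\limsup_n\|w+z_n\|^a\leq\|w\|^a+\Lambda\limsup_n\|z_n\|^a.
\end{equation}
Indeed, let $s=\limsup_n\|z_n\|$. If $s\geq\|w\|$, the left side is at most $4s^a$. If $s<\|w\|$, it is at most $\|w\|^a(1+Cs^a/\|w\|^a)^2$, because the distance from $z_n$ to any closed subspace of finite codimension tends to $0$. So $\Lambda=\max\{4,C(2+C)\}$ works.

Since $Y$ contains a normalized weakly null sequence, every admissible function is bounded by $1$.

\subsection{Regularization of an admissible function}

\begin{lem}\label{reg}
There is $c_1=c_1(a,\Lambda)>0$ with the following property. For every admissible $\phi$ there is a continuous admissible $\psi$ such that $t\mapsto\psi(t^{1/r})$ is convex and $\psi(t)\geq c_1\phi(t/16)$ on $[0,1]$.
\end{lem}

\begin{proof}
Let $H$ satisfy \eqref{adm}, and fix $0<\lambda\leq1/4$. We first show that the function $\phi(\lambda t)/(42\Lambda\lambda^a)$ is admissible.

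Choose $w\in B_Y$ at which $H-8\|\cdot\|^a$ is within $\lambda^a$ of its supremum. Comparison with the origin gives $8\|w\|^a\leq2$. Hence $\|w\|\leq\frac12$ and $w+2\lambda B_Y\subseteq B_Y$. By \eqref{aus} and lower semicontinuity, there is a weakly closed weak neighborhood $W$ of $0$ such that, for $v\in W\cap2B_Y$,
\[
\|w+\lambda v\|^a\leq\|w\|^a+5\Lambda\lambda^a\qquad\text{and}\qquad H(w+\lambda v)\geq H(w)-\lambda^a.
\]
For such $v$, the choice of $w$ gives $H(w+\lambda v)\leq H(w)+\lambda^a+40\Lambda\lambda^a$. Therefore
\[
g(v):=\frac{H(w+\lambda v)-H(w)+\lambda^a}{42\Lambda\lambda^a}\in[0,1].
\]
Cover $B_Y$ by finitely many sets $e_i+W$ with $e_i\in B_Y$, and define
\[
\widetilde H(y)=\min\{g(y-e_i):\ y-e_i\in W\}\qquad(y\in B_Y).
\]
Let $y_n\to y$ weakly in $B_Y$, with $\|y_n-y\|\geq t$. Pass to a subsequence that realizes $\liminf_n\widetilde H(y_n)$ and along which one index $i$ attains the minimum. Then $y-e_i\in W$. Applying \eqref{adm} to the sequence $w+\lambda(y_n-e_i)$ gives
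\[
\widetilde H(y)+\frac{\phi(\lambda t)}{42\Lambda\lambda^a}\leq\liminf_n\widetilde H(y_n),
\]
as required.

Take the convex combination of these functions for $\lambda=2^{-k}$, $k\geq3$, with weights proportional to $2^{-k(a-r)}$. We find $c_1=c_1(a,\Lambda)$ such that
\[
\phi_1(t)=c_1\sum_{k\geq3}2^{kr}\phi(2^{-k}t)
\]
is admissible. Let $m(t)=\sup_{0<s\leq t}s^{-r}\phi(s/8)$. If $2^{2-k}t<s\leq2^{3-k}t$, then $(t/s)^r\phi(s/8)\leq2^{kr}\phi(2^{-k}t)$. Hence $c_1t^rm(t)\leq\phi_1(t)$, and in particular $m$ is bounded. Put
\[
\psi(t)=c_1\int_0^{t^r}m(u^{1/r})\,du.
\]
Since $m$ is nondecreasing, $\psi(t^{1/r})$ is convex and $\psi\leq\phi_1$. So $\psi$ is admissible. Finally,
\[
\psi(t)\geq c_1(1-2^{-r})\,t^r\,m(t/2)\geq c_1(2^r-1)\phi(t/16)\geq c_1\phi(t/16).\qedhere
\]
\end{proof}

From now on we fix such a $\psi$, together with a function $H$ satisfying \eqref{adm} for $\psi$. Note that $\psi$ is convex.

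\subsection{A substitute for a finite-dimensional decomposition}
The next lemma provides nonlinear partial sum maps with upper and lower block estimates. It is modeled on the blocking arguments of \cite{KOS,OS}. Intervals are finite intervals of integers.

\begin{lem}\label{chain}
There are finite-dimensional subspaces $\{0\}=E_0\subseteq E_1\subseteq\cdots$ with dense union in $Y$, and maps $h_m:Y\to E_m$ $(m\geq1)$ with $h_m(y)=y$ for $y\in E_{m-1}$, such that the following holds. Put $\Delta_{[m,n)}y=h_n(y)-h_m(y)$ and $\Delta_\emptyset y=0$. If $J_1,\dots,J_l$ are pairwise disjoint intervals in $\{2,3,\dots\}$, then
\begin{itemize}
\item[(a)] $\big\|\sum_i\Delta_{J_i}y_i\big\|\leq4\Lambda\big(\sum_i\|\Delta_{J_i}y_i\|^r\big)^{1/r}$ for all $y_1,\dots,y_l\in Y$;
\item[(b)] $\|\Delta_{J_i}y\|\leq14$ and $\sum_i\psi\big(\frac1{14}\|\Delta_{J_i}y\|\big)\leq4$ for all $y\in B_Y$.
\end{itemize}
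\end{lem}

\begin{proof}
Choose numbers $0<\eps_m\leq2^{-m-2}$ $(m\geq0)$ such that $\eps_{m+1}\leq\eps_m/2$, and such that $|\psi(s)-\psi(t)|\leq2^{-m-2}$ whenever $|s-t|\leq\eps_m$. Along with the $E_m$, we construct closed subspaces $Y=Y_0\supseteq Y_1\supseteq\cdots$ of finite codimension. Write $Q_m:Y\to Y/Y_m$ for the quotient map, and put
\[
H_m(y)=\inf\{H(x):\ x\in B_Y,\ \|Q_m(x-y)\|<\eps_m\}\qquad(y\in B_Y).
\]
Then $0\leq H_0\leq H_1\leq\cdots\leq1$. For $m\geq1$ we require:
\begin{enumerate}
\item $\|e+z\|^a\leq(1+\eps_m)(\|e\|^a+\Lambda\|z\|^a)$ for $e\in E_{m-1}$ and $z\in Y_m$;
\item $\|e\|\leq2\|Q_me\|$ for $e\in E_{m-1}$;
\item every $q\in Y/Y_m$ has a preimage in $E_m$ of norm at most $2\|q\|$;
\item $H(x)\geq H_m(x)+\psi(\dist(x,E_m))-2^{-m-2}$ for $x\in B_Y$.
\end{enumerate}

Suppose that $E_{m-1}$ and $Y_{m-1}$ are given. Conditions (1) and (2) persist when $Y_m$ shrinks, so we may arrange them separately. For (2), use finitely many functionals that almost norm $E_{m-1}$. If (1) failed for every choice of $Y_m$, the separability of $Y^*$ would give violating pairs $(e_j,z_j)$ with $\|e_j\|+\|z_j\|=1$ and $(z_j)$ weakly null. A subsequence along which $(e_j)$ and $(\|z_j\|)$ converge would contradict \eqref{aus}.

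Now fix $Y_m$. Conditions (3) and (4) persist when $E_m$ grows. For (3), lift a finite $\frac14$-net of the unit sphere of $Y/Y_m$ to vectors of norm at most $\frac32$, and use successive approximation. Suppose that (4) fails for every choice of $E_m$. Take increasing finite-dimensional subspaces $Z_j$ with dense union, and let $x_j\in B_Y$ violate (4) for $Z_j$. We may assume that $x_j\to x$ weakly and $\dist(x_j,Z_j)\to d$. Then $\liminf_j\|x_j-x\|\geq d$, so the continuity of $\psi$ gives
\[
H(x)+\psi(d)\leq\liminf_jH(x_j).
\]
On the other hand, $Q_mx_j\to Q_mx$ in norm, so $H_m(x_j)\leq H(x)$ for large $j$. Hence $\liminf_jH(x_j)\leq H(x)+\psi(d)-2^{-m-2}$, a contradiction. We also put $E_{m-1}$ and the $m$th term of a fixed dense sequence into $E_m$. This completes the induction.

\medskip

For each $q\in Y/Y_m$, choose $e(q)\in E_{m-1}$ minimizing $\|q-Q_me(q)\|$. Let $\ell(q)\in E_m$ be a preimage of $q-Q_me(q)$ as in (3). Define
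\[
h_m(y)=e(Q_my)+\ell(Q_my).
\]
Then $y-h_m(y)\in Y_m$, and $h_m$ is constant on the cosets of $Y_m$. Let $e_0$ be a point of $E_{m-1}$ nearest to $y$, at distance $d$, and let $q=Q_my$. We have $\|q-Q_me(q)\|\leq\|q-Q_me_0\|\leq d$. So $\|\ell(q)\|\leq2d$, and $\|e(q)-e_0\|\leq4d$ by (2). Therefore
\begin{equation}\label{head}
\|y-h_m(y)\|\leq7\dist(y,E_{m-1}).
\end{equation}
In particular, $h_m$ fixes $E_{m-1}$ pointwise.

\medskip

Discard the empty intervals, and write $J_i=[m_i,n_i)$ with $n_i\leq m_{i+1}$.

To prove (a), note that $\Delta_{J_i}y_i\in Y_{m_i}\cap E_{n_i}$ and $n_{i-2}\leq m_i-1$. Thus (1) can be applied successively to the terms with odd index, and separately to those with even index. Since $\prod_{m\geq1}(1+\eps_m)\leq2$, each of the two sums has norm at most $(2\Lambda\sum_i\|\Delta_{J_i}y_i\|^a)^{1/a}$. As $1<r<a$, this gives (a).

To prove (b), let $y\in B_Y$ and $2\leq m<n$, and put $d=\dist(y,E_{m-1}+Y_n)\leq1$. For every $x\in y+Y_n$, inequality \eqref{head} gives
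\[
\|\Delta_{[m,n)}y\|=\|h_n(x)-h_m(x)\|\leq14\dist(x,E_{m-1}).
\]
Hence $\|\Delta_{[m,n)}y\|\leq14d$.

Next let $x\in B_Y$ satisfy $\|Q_n(x-y)\|<\eps_n$. Then $\dist(x,E_{m-1})\geq d-\eps_n$. Also $H_{m-1}(x)\geq H_{m-2}(y)$, because $\eps_{m-1}+\eps_n\leq\eps_{m-2}$. By (4) at the index $m-1$,
\[
H(x)\geq H_{m-2}(y)+\psi(d)-2^{-n-2}-2^{-m-1}.
\]
Taking the infimum over $x$, we obtain
\[
\psi\big(\tfrac1{14}\|\Delta_{[m,n)}y\|\big)\leq\psi(d)\leq H_n(y)-H_{m-2}(y)+2^{-m}.
\]
Each integer lies in at most three of the intervals $[m_i-2,n_i)$. The sum in (b) is therefore at most $3+\sum_{m\geq2}2^{-m}\leq4$.
\end{proof}

\subsection{An inequality for dyadic averages}
Let $D=B_Y\cap\bigcup_mE_m$. For $y\in D$, let $n(y)$ be the least $n\geq2$ with $y\in E_{n-1}$. Thus $h_m(y)=y$ for all $m\geq n(y)$.

An \emph{array} of depth $N\geq0$ is a family $\mathbf y=(y_\sigma)_{\sigma\in\{0,1\}^N}$ in $D$. The letter $\sigma$ always denotes a binary word of length $N$, and $u\preceq v$ means that $u$ is an initial segment of $v$. For a word $u$ of length $|u|\leq N$, put
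\[
\ov y_u=\avg_{\sigma\succeq u}y_\sigma,\qquad n_u=\max_{\sigma\succeq u}n(y_\sigma),
\]
where $\avg$ is the arithmetic mean. With $\theta=2^{-(1-1/r)}$ and $\kappa=(1-\theta)/(56\Lambda)$, define
\[
G(\mathbf y)=\sum_{|u|<N}2^{-|u|}\,\psi\big(\kappa\dist(\ov y_{u1},E_{n_{u0}})\big).
\]
The subspace in the term indexed by $u$ depends only on the vectors below $u0$. This will make $G$ behave well under concatenation of arrays.

\begin{lem}\label{dyadic}
Every array satisfies $G(\mathbf y)\leq8$.
\end{lem}

\begin{proof}
For a word $w\preceq\sigma$ and an integer $m$, let
\[
\nu(w,\sigma,m)=\#\{v:\ w\preceq v,\ v1\preceq\sigma,\ n_{v0}\leq m\}.
\]
For $u1\preceq\sigma$ and $j\geq0$, put
\[
J(u,\sigma,j)=\{m:\ n_{u0}\leq m<n(y_\sigma),\ \nu(u1,\sigma,m)=j\},\qquad
b(u,\sigma,j)=\Delta_{J(u,\sigma,j)}y_\sigma.
\]
Since $\nu$ is nondecreasing in $m$, the sets $J(u,\sigma,j)$, $j\geq0$, are intervals which partition $[n_{u0},n(y_\sigma))$. Hence
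\[
y_\sigma-h_{n_{u0}}(y_\sigma)=\sum_jb(u,\sigma,j),
\]
both sides being $0$ if $n(y_\sigma)\leq n_{u0}$. Averaging over $\sigma\succeq u1$ gives
\begin{equation}\label{split}
\dist(\ov y_{u1},E_{n_{u0}})\leq\sum_{j\geq0}\Big\|\avg_{\sigma\succeq u1}b(u,\sigma,j)\Big\|.
\end{equation}
We establish two properties of these intervals.

\medskip

\emph{First, for fixed $\sigma$ and $j$, the intervals $J(u,\sigma,j)$ are pairwise disjoint.} Suppose that $u1\preceq u'$, $u'1\preceq\sigma$, and $m\in J(u',\sigma,j)$. Then $\nu(u1,\sigma,m)$ counts $u'$ as well as every word counted by $\nu(u'1,\sigma,m)$. So it exceeds $j$, and $m\notin J(u,\sigma,j)$. By Lemma \ref{chain}(b), it follows that
\begin{equation}\label{column}
\sum_{u:\,u1\preceq\sigma}\psi\big(\tfrac1{14}\|b(u,\sigma,j)\|\big)\leq4.
\end{equation}

\emph{Second, for fixed $u$, $j$ and $m$, the proportion of words $\sigma\succeq u1$ with $m\in J(u,\sigma,j)$ is at most $2^{-j}$.} This follows by taking $w=u1$ in the inequality
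\[
I(w):=\avg_{\sigma\succeq w}\ 2^{\nu(w,\sigma,m)}\,\one_{\{n(y_\sigma)>m\}}\leq1,
\]
which we prove by downward induction on $|w|$. It is clear for $|w|=N$. If $n_{w0}>m$, then $I(w)=\frac12(I(w0)+I(w1))$. If $n_{w0}\leq m$, the words below $w0$ contribute nothing, while $\nu(w,\sigma,m)=\nu(w1,\sigma,m)+1$ for the words below $w1$. In that case $I(w)=I(w1)$.

\medskip

Fix $u$ and $j$, and let $P=2^{N-|u|-1}$ be the number of words $\sigma\succeq u1$. By the second property, no integer lies in more than $2^{-j}P$ of the intervals $J(u,\sigma,j)$, counted with multiplicity. Color the nonempty ones greedily, in the order of their left endpoints. This splits them into at most $2^{-j}P$ classes, each consisting of pairwise disjoint intervals. Lemma \ref{chain}(a) on each class, followed by H\"older's inequality, yields
\[
\Big\|\sum_{\sigma\succeq u1}b(u,\sigma,j)\Big\|\leq4\Lambda\,(2^{-j}P)^{1-1/r}\Big(\sum_{\sigma\succeq u1}\|b(u,\sigma,j)\|^r\Big)^{1/r}.
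\]
Dividing by $P$ and using \eqref{split}, we get
\[
\kappa\dist(\ov y_{u1},E_{n_{u0}})\leq\sum_{j\geq0}(1-\theta)\theta^j\Big(\avg_{\sigma\succeq u1}\big(\tfrac1{14}\|b(u,\sigma,j)\|\big)^r\Big)^{1/r}.
\]
Both $\psi(t)$ and $\psi(t^{1/r})$ are convex and nondecreasing. So Jensen's inequality, applied twice, gives
\[
\psi\big(\kappa\dist(\ov y_{u1},E_{n_{u0}})\big)\leq\sum_{j\geq0}(1-\theta)\theta^j\avg_{\sigma\succeq u1}\psi\big(\tfrac1{14}\|b(u,\sigma,j)\|\big).
\]
Multiply by $2^{-|u|}=2^{1-N}P$ and sum over $u$. By \eqref{column},
\[
G(\mathbf y)\leq\sum_{j\geq0}(1-\theta)\theta^j\,2^{1-N}\sum_\sigma\sum_{u:\,u1\preceq\sigma}\psi\big(\tfrac1{14}\|b(u,\sigma,j)\|\big)\leq8.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{lin}}
The passage from Lemma \ref{dyadic} to a norm follows the pattern of Pisier's martingale renorming \cite{P} and of its variant in \cite{MN}. For $y\in D$, put
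\[
\Gamma(y)=\sup\{G(\mathbf y):\ \ov y_\emptyset=y\},\qquad F(y)=\|y\|-\tfrac1{32}\Gamma(y),
\]
where the supremum is over arrays of all depths. Then $F$ is even, and $\|y\|-\frac14\leq F(y)\leq\|y\|$.

Replacing each entry of an array by two copies of itself increases the depth by one. It changes neither the mean nor $G$, because $y\in E_{n(y)}$. So any two arrays can be given the same depth. If $\mathbf x$ and $\mathbf y$ have means $x$ and $y$, their concatenation has mean $(x+y)/2$, and the value of $G$ on it is
\[
\tfrac12G(\mathbf x)+\tfrac12G(\mathbf y)+\psi\big(\kappa\dist(y,E_m)\big),\qquad m=\max_\sigma n(x_\sigma).
\]
Choose $\mathbf x$ almost optimal for $x$, and take the supremum over $\mathbf y$. We conclude that for every $x\in D$ and $\eta>0$ there is $m$ such that
\begin{equation}\label{gain}
F\Big(\frac{x+y}2\Big)\leq\frac{F(x)+F(y)}2-\frac{\psi(\kappa\dist(y,E_m))-\eta}{32}\qquad\text{for all }y\in D.
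\end{equation}

In particular $F$ is midpoint convex on $D$. Let $U=\{y\in D:F(y)\leq\frac12\}$. Its closure $\ov U$ is convex and symmetric, and $\frac12B_Y\subseteq\ov U\subseteq\frac34B_Y$. Thus $\ov U$ is the unit ball of a norm $|\cdot|$ with $\|\cdot\|\leq|\cdot|\leq2\|\cdot\|$.

Fix $t\in(0,1]$ and put $\delta=\psi(\kappa t/6)/64\leq1/64$. We show that $\ov\beta_{|\cdot|}(t)\geq\delta/7$, and we may assume that $\delta>0$. Let $x,x_n\in\ov U$, with $|x_k-x_n|\geq t$ for $k\neq n$. For $0<\eps\leq t/10$, choose $x',x_n'\in U$ within $\eps$ of $x,x_n$ in the norm $|\cdot|$. Then $\|x_k'-x_n'\|\geq2t/5$ for $k\neq n$.

Let $m$ be given by \eqref{gain} for $x'$ and $\eta=32\delta$. Since bounded subsets of $E_m$ are totally bounded and $2t/5>2(t/6)$, some $n$ satisfies $\dist(x_n',E_m)\geq t/6$. For this $n$, the point $w=(x'+x_n')/2$ satisfies $F(w)\leq\frac12-\delta$.

Now $\frac43w\in D$ and $F(\frac43w)\leq1$. For a dyadic rational $\mu\in[\delta/2,\delta]$, midpoint convexity gives
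\[
F\big((1+\tfrac\mu3)w\big)\leq(1-\mu)(\tfrac12-\delta)+\mu\leq\tfrac12.
\]
Hence $|w|\leq(1+\delta/6)^{-1}\leq1-\delta/7$, and so $\inf_n|x+x_n|/2\leq1-\delta/7+\eps$. Letting $\eps\to0$ and recalling Lemma \ref{reg}, we obtain
\[
\ov\beta_{|\cdot|}(t)\geq\frac{\psi(\kappa t/6)}{448}\geq\frac{c_1}{448}\,\phi\Big(\frac{\kappa t}{96}\Big).
\]
This proves part (1), with a constant $c$ that depends only on $a$ and $\Lambda$.

For part (2), choose $1=\tau_0>\tau_1>\cdots$ tending to $0$, with $\omega\leq2^{-j}$ on $(0,\tau_j]$. The function
\[
\phi^*=\sum_{j\geq1}2^{-j}\phi\one_{[c\tau_j,1]}
\]
is admissible. If $\tau_j<t\leq\tau_{j-1}$, then $\phi^*(ct)\geq2^{1-j}\phi(ct)\geq\omega(t)\phi(ct)$. It remains to apply part (1) to $\phi^*$. \qed

\section{Results on power types}\label{quant}

Throughout this section, $1<p<\infty$.

\begin{cor}\label{power}
Suppose that $\ov\beta_X$ has power type $p$, and let $Y$ be separable.
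\begin{enumerate}
\item If $Y$ is a large-scale subquotient of $X$, then $Y$ has a single equivalent norm whose $(\beta)$-modulus has power type $q$ for every $q>p$.
\item If $Y$ is a Lipschitz subquotient of $X$, then $Y$ has an equivalent norm whose $(\beta)$-modulus has power type $p$.
\end{enumerate}
\end{cor}

\begin{proof}
Apply Theorem \ref{main}, with $\omega(t)=1/(1+\log(1/t))$ for (1) and $\omega\equiv1$ for (2).
\end{proof}

Part (1) applies in particular to uniformly homeomorphic separable spaces, and so answers the question of \cite[Section 4]{DKR} for them.

\begin{rmk}
The factor $\omega$ cannot be removed from the first assertion of Theorem \ref{main}. Kalton \cite{Ka} constructed a space $K_p$ that is uniformly homeomorphic to Johnson's space $C_p$. By \cite[Section 4]{DKR}, the $(\beta)$-modulus of $C_p$ has power type $p$, while this fails for every equivalent norm on $K_p$. Corollary \ref{power}(2) now shows that $K_p$ is not a Lipschitz quotient of any subset of $C_p$.
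\end{rmk}

\medskip

We next record the linear content of Proposition \ref{lin}. It is known that a norm on a reflexive space which is both AUS of power type $a$ and AUC of power type $p$ has $(\beta)$-modulus of power type $a(p-1)/(a-1)$ (\cite{DKRRZ}; see \cite[Section 4]{DKLR17}). This exponent exceeds $p$ when $a<p$. After renorming, the loss disappears.

\begin{thm}\label{auc}
Let $Y$ be a separable reflexive space with an equivalent AUS norm. For every equivalent norm $\|\cdot\|_0$ on $Y$ there are $c\in(0,1)$ and an equivalent norm $|\cdot|$ such that
\[
\ov\beta_{|\cdot|}(t)\geq c\,\ov\delta_{\|\cdot\|_0}(ct)\qquad(0<t\leq1).
\]
Consequently, a separable space has an equivalent norm with $(\beta)$-modulus of power type $p$ if and only if it is reflexive, has an equivalent AUS norm, and has an equivalent AUC norm of power type $p$.
\end{thm}

\begin{proof}
By (F2), we may assume that $\|\cdot\|$ is AUS of power type. Scale $\|\cdot\|_0$ so that $\|\cdot\|_0\leq\|\cdot\|\leq C\|\cdot\|_0$, and fix $e$ with $\|e\|_0=2$. For $y\in B_Y$ we have $1\leq\|e+y\|_0\leq3$. If $y_n\to y$ weakly in $B_Y$ and $\|y_n-y\|\geq t$, then $\|y_n-y\|_0/\|e+y\|_0\geq t/(3C)$. The distance from $y_n-y$ to each closed subspace of finite codimension tends to $0$, so
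\[
\liminf_n\|e+y_n\|_0\geq\|e+y\|_0+\ov\delta_{\|\cdot\|_0}\Big(\frac t{4C}\Big).
\]
Thus $H(y)=\frac13\|e+y\|_0$ shows that $\frac13\ov\delta_{\|\cdot\|_0}(t/(4C))$ is admissible, and Proposition \ref{lin}(1) applies. The necessity of the three conditions follows from (F2) and (F3).
\end{proof}

\medskip

We turn to umbel convexity. Let $[\N]^{\leq h}$ be the tree of increasing sequences of length at most $h$, with its path metric. We need only the following consequence of the defining inequality in \cite{BG}. If $Y$ is umbel $p$-convex, there is $\Pi>0$ such that every $1$-Lipschitz map $g:[\N]^{\leq2^k}\to Y$ satisfies
\begin{equation}\label{umbel}
\sum_{s=1}^{k-1}\ \inf_{\bar n,\bar\delta}\ \liminf_{j\to\infty}\ \inf_{\bar\eta}\ \frac{\|g(\bar n,\bar\delta)-g(\bar n,j,\bar\eta)\|^p}{2^{sp}}\leq\Pi^p.
\end{equation}
In the $s$th term, the length of $\bar n$ is an odd multiple of $2^s$, and $\bar\delta$ and $\bar\eta$ have lengths $2^s$ and $2^s-1$. The next theorem solves \cite[Problem 2]{BG} for separable spaces.

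\begin{thm}
Let $Y$ be a separable umbel $p$-convex Banach space. There is $c>0$ such that for every $\omega\in\Omega$, the space $Y$ has an equivalent norm with $\ov\beta(t)\geq c\,\omega(t)t^p$ on $(0,1]$.
\end{thm}

\begin{proof}
By \cite[Theorem A]{BG}, $Y$ has an equivalent norm with property $(\beta)$. By (F2) we may assume that $Y$ is as in Section \ref{linear}. Fix a metric for the weak topology on $B_Y$.

Say that $(t_1,\dots,t_K)\in[0,1]^K$ is \emph{realized at} $y\in B_Y$ if there is a family $(y_{\mathbf m})_{\mathbf m\in\N^{\leq K}}$ in $B_Y$ such that $y_\emptyset=y$ and, whenever $|\mathbf m|=i-1<K$,
\[
y_{\mathbf m,j}\to y_{\mathbf m}\text{ weakly as }j\to\infty,\qquad\|y_{\mathbf m,j}-y_{\mathbf m}\|\geq t_i\quad\text{for all }j.
\]
We claim that then $\sum_it_i^p\leq T:=(4\Pi)^p$.

Choose a convex, relatively weakly open neighborhood $W_{\mathbf m,j}$ of $y_{\mathbf m,j}$ in $B_Y$, of weak diameter at most $1/j$, on which $\|\cdot-y_{\mathbf m}\|\geq t_i/2$. Starting at the root, discard finitely many successors of each node and relabel. In this way we arrange that $W_{\mathbf m,j}$ contains the vectors at all descendants of $(\mathbf m,j)$. Any choice of points $w_j\in W_{\mathbf m,j}$ converges weakly to $y_{\mathbf m}$. So for every $v\in Y$,
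\begin{equation}\label{far}
\liminf_j\|w_j-v\|\geq\max\Big\{\|y_{\mathbf m}-v\|,\ \frac{t_i}2-\|y_{\mathbf m}-v\|\Big\}\geq\frac{t_i}4.
\end{equation}

Let $k=K+1$. For $1\leq l\leq2^k$ and $1\leq i\leq K$, partition $\{1,\dots,2^k\}$ into consecutive intervals of length $2^{k-i}$, and let $l(i)$ be the first element of the interval containing $l$. In the spirit of the multiscale tree embeddings of Bourgain \cite{B}, define the $1$-Lipschitz map
\[
g(n_1,\dots,n_h)=\sum_{l=1}^hy_{(n_{l(1)},\dots,n_{l(K)})}.
\]
Let $s=k-i$, and let the length $h$ of $\bar n$ be an odd multiple of $2^s$. For $h<l\leq h+2^s$ we have $l(i)=h+1$, while $l(1),\dots,l(i-1)$ are at most $h$ and do not depend on $l$. Hence
\[
2^{-s}\big(g(\bar n,j,\bar\eta)-g(\bar n)\big)\in W_{\mathbf m,j},
\]
where $\mathbf m\in\N^{i-1}$ depends only on $\bar n$. By \eqref{far}, the $s$th term of \eqref{umbel} is at least $(t_i/4)^p$. This proves the claim.

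Let $U_K(y)\in[0,T]$ be the supremum of $\sum_it_i^p$ over the $K$-tuples realized at $y$. Suppose that $y_n\to y$ weakly in $B_Y$, with $\|y_n-y\|\geq t$ and $t\in[0,1]$. Then
\[
U_{K+1}(y)\geq t^p+\limsup_nU_K(y_n).
\]
To see this, take almost optimal tuples at the points $y_n$, and pass to a subsequence along which they converge in $[0,1]^K$. A slight decrease of the positive entries of the limit gives one tuple realized at all but finitely many of these points. Prefixing $t$ to it gives a tuple realized at $y$.

It follows that $H=1-\frac1{KT}\sum_{i=1}^KU_i$ takes values in $[0,1]$ and satisfies
\[
H(y)+\frac{t^p}T-\frac1K\leq\liminf_nH(y_n).
\]
Let $\underline H\leq H$ be the weakly lower semicontinuous envelope of $H$ on $B_Y$. For $t'<t$, choose $y_n'\in B_Y$ within weak distance $1/n$ of $y_n$, with $\|y_n'-y\|>t'$ and $H(y_n')\leq\underline H(y_n)+1/n$. Letting $t'\to t$, we see that $\underline H$ satisfies the same inequality. Being lower semicontinuous, it shows that $\max\{t^p/T-1/K,\,0\}$ is admissible. As $K$ is arbitrary, $\frac{t^p}{2T}\one_{[\tau,1]}(t)$ is admissible for every $\tau\in(0,1]$. Proposition \ref{lin}(2) completes the proof.
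\end{proof}

\medskip

Separability enters the construction of the norm through the increasing sequence $(E_m)$. We do not know whether Theorem \ref{main} holds without it. The AUC modulus, at least, can be controlled in general.

\begin{cor}
Suppose that $\ov\beta_X$ has power type $p$, and let $Y$ be a large-scale subquotient of $X$, not necessarily separable. Then for every $q>p$, the space $Y$ has an equivalent AUC norm of power type $q$. If $Y$ is a Lipschitz subquotient of $X$, one can take $q=p$.
\end{cor}

\begin{proof}
Let $1/q+1/q'=1$. We use two known results. A norm on a reflexive space is AUC of power type $q$ if and only if its dual norm is AUS of power type $q'$ \cite[Section 2]{DKLR17}. A space has an equivalent AUS norm of power type $q'$ as soon as all of its separable subspaces do \cite[Section 4]{CFL}.

By (F1) and (F2), $Y$ is reflexive. So every closed separable infinite-dimensional subspace of $Y^*$ is the dual of a separable linear quotient $Z$ of $Y$. Composing $f$ with the quotient map shows that $Z$ is a large-scale subquotient of $X$, and a Lipschitz subquotient if $A=0$. By Corollary \ref{power} and (F3), $Z$ has an equivalent AUC norm of power type $q$. Thus $Z^*$, and then $Y^*$, has an equivalent AUS norm of power type $q'$. The conclusion follows by duality.
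\end{proof}

\end{document}
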